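\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bt}{\mathrm{Bt}}
\newcommand{\uE}{\underline{E}}

\title{Roe Algebras for Cylindrical Ends and the Range of the Relative Rho-Invariant}
\author{Claude}
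\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relative rho-invariant of positive scalar curvature metrics on a compact spin manifold with boundary. We first show that Seyedhosseini's map from the Higson-Roe sequence of a manifold with a cylindrical end to the relative Higson-Roe sequence is an isomorphism. Assuming the Baum-Connes conjecture for the fundamental groups of the manifold and its boundary, we then prove that, after taking products with a Bott manifold, the rho-invariants are exactly the lifts of the relative fundamental class. The result is integral, the groups may have torsion and the homomorphism between them need not be injective. It contains the stable relative Gromov-Lawson-Rosenberg conjecture for these groups. The proof also gives the surjectivity half of Stolz's conjecture on concordance classes for them.
\end{abstract}

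\section{Introduction}
A metric of positive scalar curvature (psc) on a closed spin manifold makes the Dirac operator invertible. This forces the higher index to vanish. It also singles out a lift of the fundamental class to the analytic structure group, called the higher rho-invariant. How much index theory can say about psc metrics depends on which lifts arise in this way.

Now let $M$ be a compact connected spin manifold of dimension $n$ with boundary $N$, and put $\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(N)$. All metrics will be collared, but the metric on $N$ is not prescribed. Chang, Weinberger and Yu \cite{CWY} defined a relative index map $\mu$, which belongs to a relative Higson-Roe sequence. Seyedhosseini \cite{Se} introduced algebras of asymptotically translation invariant operators on $X=M\cup N\times\R_+$. His main result is a map of long exact sequences
\begin{equation}\label{eq:main}
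\begin{tikzcd}[column sep=small]
K_*(C^*_{L,0}(\widetilde X)^{\Gamma,\R_+,\Lambda})\arrow{r}\arrow{d}&
K_*(C^*_{L}(\widetilde X)^{\Gamma,\R_+,\Lambda})\arrow{r}\arrow{d}&
K_*(C^*(\widetilde X)^{\Gamma,\R_+,\Lambda})\arrow{d}\\
S_*^{\Gamma,\Lambda}(M,N)\arrow{r}&KO_*(M,N)\arrow{r}{\mu}&K_*(C^*(\Gamma,\Lambda))
\end{tikzcd}
\end{equation}
which preserves fundamental classes. With it he attaches to each psc metric $g$ a lift $\rho(g)\in S_n^{\Gamma,\Lambda}(M,N)$ of $[M,N]$. He also defines an index difference $\ind(g_0,g_1)$ of two psc metrics. Two questions remain. Is information lost in passing from the upper row to the lower one? Which lifts of $[M,N]$ are rho-invariants?

We show that \emph{all vertical maps in \eqref{eq:main} are isomorphisms} (Theorem \ref{thm:iso}). For the second question let $\Bt$ be a Bott manifold, that is, a closed simply connected spin $8$-manifold with $\widehat A$-genus $1$. Our main result (Theorem \ref{thm:rho}) says that, if the Baum-Connes assembly maps of $\Gamma$ and $\Lambda$ are isomorphisms, then
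\begin{equation}\label{eq:range}
\{\rho(g)\mid g\text{ psc on }M\times\Bt^k,\ k\ge0\}
=\{\sigma\in S_n^{\Gamma,\Lambda}(M,N)\mid \sigma\text{ lifts }[M,N]\}.
\end{equation}
In particular, the relative index vanishes if and only if some $M\times\Bt^k$ has a psc metric. Moreover, every element of $K_{*+1}(C^*(\Gamma,\Lambda))$ is an index difference on every psc manifold with these fundamental groups whose dimension is large and in the right class modulo $8$ (Theorem \ref{thm:diff}). For elements coming from the assembly map of $\Gamma$ this needs no hypothesis on the groups.

For manifolds with boundary, Cecchini, Seyedhosseini and Zenobi \cite{CSZ} found infinitely many bordism classes of psc metrics in dimensions $4k+3$, using torsion in the quotient of $\Gamma$ by the normal closure of the image of $\Lambda$. The existence statement was conjectured in \cite{CWY} and proved there for certain torsion-free groups. For closed manifolds it is a theorem of Stolz \cite{St3}, who needs only injectivity of the assembly map. To our knowledge, \eqref{eq:range} is new even for closed manifolds. Stolz conjectured that the stabilised index map
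$$R_n^{\mathrm{spin}}(B\Gamma)[\Bt^{-1}]\to K_n(C^*_{\mathrm{red}}(\Gamma))$$
is an isomorphism \cite{St2,RS}. Its image was known to contain the image of the assembly map for torsion-free groups (see \cite{RS,ERW}). For general groups Xie, Yu and Zeidler \cite{XYZ} proved this after tensoring with $\mathbb Q$. We prove it integrally for all groups (Corollary \ref{cor:stolz}). We do not prove the injectivity half of the conjecture. The Bott factors in \eqref{eq:range} cannot be omitted, by Schick's example with fundamental group $\Z^4\times\Z/3$ \cite{Sch}.

The idea of producing metrics by cutting the singular set out of a manifold with a finite group action comes from \cite{WY,XYZ}. Those papers construct the manifolds only rationally. We use two integral constructions instead. The first passes from proper actions of $\Gamma$ to actions of an auxiliary product of cyclic and dihedral groups, and is compatible with arbitrary homomorphisms $\Lambda\to\Gamma$. The second removes the coefficient bundle from an equivariant $KO$-homology cycle by means of a quaternionic projective bundle.

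Section \ref{sec:roe} recalls the algebras, and Section \ref{sec:iso} treats the diagram \eqref{eq:main}. In Section \ref{sec:index} we collect the index formulas that we need. Sections \ref{sec:finite} and \ref{sec:cycles} contain the two constructions just described. The results on psc metrics are proved in Section \ref{sec:psc}.

\section{Roe Algebras and the Relative Higson-Roe Sequence}\label{sec:roe}
All $C^*$-algebras are real and $K_*$ denotes their $8$-periodic $K$-theory. For a homomorphism $\psi$ with mapping cone $C_\psi$ we put $K_n(\psi)=K_{n-1}(C_\psi)$. Let $\mathcal S(-\epsilon,\epsilon)$ be $C_0(-\epsilon,\epsilon)$, graded by parity. A graded homomorphism from $\mathcal S(-\epsilon,\epsilon)$ to the $\mathrm{Cl}_n$-linear version of one of our algebras defines a class in $K_n$, see \cite{Ze}. We omit $\mathrm{Cl}_n$ from the notation.

Fix a homomorphism $\varphi\colon\Lambda\to\Gamma$ of countable groups. Fix completions $C^*(\Lambda)$ and $C^*(\Gamma)$ which dominate the reduced ones and to which $\varphi$ extends, and put $K_*(C^*(\Gamma,\Lambda))=K_*(\varphi)$. One can always take the maximal completions or the quotient completions used in \cite{Se}. If $\varphi$ is injective, one can take the reduced completions. We will refer to the following condition.
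\begin{itemize}
\item[(BC)] The assembly map $KO^G_*(\uE G)\to K_*(C^*(G))$ is an isomorphism for $G=\Gamma$ and $G=\Lambda$.
\end{itemize}
It is equivalent to its complex analogue \cite{BK}. For instance, it holds for the maximal completions of a-T-menable groups \cite{HK}, and hence for all completions of amenable groups.

\begin{remark}
The boundary may be empty or disconnected. Then $\Lambda$ stands for the list of the fundamental groups $\Lambda_i$ of its components, $B\Lambda$ for $\coprod B\Lambda_i$, and $C^*(\Lambda)$ for $\bigoplus C^*(\Lambda_i)$, mapped diagonally to matrices over $C^*(\Gamma)$. Conditions on $\Lambda$ are imposed on each $\Lambda_i$. The arguments do not change.
\end{remark}

\subsection{The Equivariant Relative Index Map}
Let $\Delta$ be a finite group and $G$ a discrete group. Denote by $E_\Delta G$ the classifying space for the family of subgroups of $\Delta\times G$ which meet $G$ trivially. The $\Delta$-space $B_\Delta G=E_\Delta G/G$ classifies $\Delta$-equivariant $G$-covers. Using mapping cylinders we form the pairs
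$$\B_\Delta=(B_\Delta\Gamma,B_\Delta\Lambda),\qquad \B=(B\Gamma,B\Lambda).$$

Let $(Z,Y)$ be a finite $\Delta$-pair over $\B_\Delta$, with $\Gamma$-cover $\widetilde Z$ and $\Lambda$-cover $\widetilde Y$. The compactly supported vectors of a $\widetilde Z$-module complete to a Hilbert module over $C^*(\Gamma)\otimes\R\Delta$. Invariant operators of finite propagation act on it, and we complete Roe algebras in the resulting norm. We do the same after attaching cylinders. For the quotient completion and trivial $\Delta$ this is the norm used in \cite{Se}.

The localisation algebra $C^*_L$ is generated by the bounded uniformly continuous functions from $[1,\infty)$ to the Roe algebra whose propagation is finite and tends to zero. The structure algebra $C^*_{L,0}$ is the kernel of $\ev_1$. A subscript $\bullet$ stands for any of the three versions. Induction of Hilbert modules along $\varphi$ gives homomorphisms
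$$\psi_\bullet\colon C^*_\bullet(\widetilde Y)^{\Delta\times\Lambda}\to C^*_\bullet(\widetilde Z)^{\Delta\times\Gamma}.$$
One has $K_*(\psi_L)\cong KO^\Delta_*(Z,Y)$. For trivial $\Delta$ one puts $S_*^{\Gamma,\Lambda}(Z,Y)=K_*(\psi_{L,0})$. Evaluating at $1$ and passing to the limit over $(Z,Y)$ gives the relative index map
$$\mu^\Delta\colon KO_*^\Delta(\B_\Delta)\to K_*(C^*(\Gamma,\Lambda)\otimes\R\Delta).$$
See \cite{CWY,SS} for free actions and \cite{DTXY,WiY} for proper ones. By construction $\mu^\Delta$ is compatible with the exact sequences of pairs and with products with representations. Its absolute versions are the compositions of
$$KO^\Delta_*(B_\Delta G)=KO_*^{\Delta\times G}(E_\Delta G)\to KO_*^{\Delta\times G}(\uE G)$$
with the assembly map of $\Delta\times G$. We write $\varepsilon\colon\R\Delta\to\R$ for the augmentation. For $e\in RO(\Delta)$ and $z\in K_*(C^*(\Gamma,\Lambda))$ we have $\varepsilon_*(e\times z)=\dim(e^\Delta)\,z$.

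\subsection{Algebras for Cylindrical Ends}
Let $M$, $N$ and $X$ be as in the introduction and put $N_\infty=N\times\R_+$. Write $P_s$ for translation by $s$ along the end and $\chi_R$ for the characteristic function of $N\times[R,\infty)$. Put $\chi=\chi_0$. An operator $S$ is \emph{asymptotically invariant} if
$$\lim_{R\to\infty}\sup_{s>0}\|(P_s^*SP_s-S)\chi_R\|=0.$$
The asymptotically invariant elements of the algebraic Roe algebra generate $C^*(\widetilde X)^{\Gamma,\R_+}$. The translates of such an element converge strongly to an $\R$-invariant operator $\ev_\infty(S)$ on the full cylinder. Following \cite{Se}, put
\begin{align*}
\A_\bullet&=C^*_\bullet(\widetilde X)^{\Gamma,\R_+,\Lambda}\\
&=\{(S,T)\in C^*_\bullet(\widetilde X)^{\Gamma,\R_+}\oplus C^*_\bullet(\widetilde N\times\R)^{\Lambda\times\R}\mid \ev_\infty(S)=\psi(T)\},\\
\W_\bullet&=C^*_\bullet(\widetilde N_\infty)^{\Lambda,\R_+}.
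\end{align*}
There is a homomorphism $(\psi,\ev_\infty)\colon\W_\bullet\to\A_\bullet$. The vertical maps of \eqref{eq:main} are the compositions
\begin{equation}\label{eq:kappa}
\kappa_\bullet\colon K_*(\A_\bullet)\to K_*(\W_\bullet\to\A_\bullet)\cong K_*\bigl(C^*_\bullet(\widetilde N)^\Lambda\to C^*_\bullet(\widetilde M)^\Gamma\bigr).
\end{equation}
The isomorphism is excision for $X=M\cup N_\infty$, see \cite[Section 5.2]{Se}.

\begin{definition}
Let $g$ be a psc metric on $M\times\Bt^k$. Let $D$ be the pair of Dirac operators of $\widetilde X\times\Bt^k$ and $\widetilde N\times\R\times\Bt^k$. We regard their spinors as modules over $\widetilde X$ and $\widetilde N\times\R$. The \emph{rho-invariant} $\rho(g)\in K_n(\A_{L,0})$ is the class of
$$\mathcal S(-\epsilon,\epsilon)\to\A_{L,0},\qquad f\mapsto(t\mapsto f(D/t))$$
for small $\epsilon$. We also write $\rho(g)$ for its image in $S_n^{\Gamma,\Lambda}(M,N)$.
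\end{definition}
This is the invariant of \cite{Se}, pushed forward along the projection to $M$. It lifts $[M,N]$ because $\widehat A(\Bt)=1$.

\section{Comparison of the Two Exact Sequences}\label{sec:iso}
Let $\mathcal T_0=\chi C^*(\R)\chi+\K$ be the Wiener-Hopf algebra on $L^2(\R_+)$. Its role in index theory on cylindrical ends is known from the work of Moriyoshi and Piazza \cite{MP}. The Cayley transform identifies $\mathcal T_0$ with the kernel of the character of the Toeplitz algebra which sends the shift to $1$. By Cuntz's proof of Bott periodicity \cite{Cu}, which is valid over $\R$, every tensor product with $\mathcal T_0$ has trivial $K$-theory. Denote by $\mathcal E$ and $\mathcal F$ the Hilbert modules belonging to $\widetilde X$ and $\widetilde N$.

\begin{lemma}\label{lem:WH}
We have $\W=\K(\mathcal F)\otimes\mathcal T_0$ and
\begin{equation}\label{eq:A}
\A=\{(S,T)\mid T\in\K(\mathcal F)\otimes C^*(\R),\ S-\chi\psi(T)\chi\in\K(\mathcal E)\}.
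\end{equation}
\end{lemma}
\begin{proof}
After choosing fundamental domains, an equivariant operator of finite propagation is a finite sum of group elements with operator coefficients. We may argue with each coefficient separately.

Let $T$ be a locally compact, $\R$-invariant operator of finite propagation on $H_N\otimes L^2(\R)$. Let $u_i=p_i\otimes k_i$, where the finite rank projections $p_i$ increase to $1$ and the $k_i$ are convolutions with a smooth symmetric approximate identity supported in $[-1,1]$. An invariant operator $T'$ of propagation at most $r$ satisfies $\|T'\|\le C_r\|T'1_{N\times[0,1]}\|$. Since $T1_{N\times[0,1]}$ is compact, we get $u_iT\to T$ in norm. Likewise $Tu_i\to T$. Each $u_iTu_i$ is a finite matrix of convolutions with test functions, so $T\in\K\otimes C^*(\R)$.

If $S$ is asymptotically invariant, locally compact and of finite propagation, put $S'=S-\chi\ev_\infty(S)\chi$. Then $\|S'\chi_R\|\to0$ and $S'(1-\chi_R)$ is compact, so $S'$ is compact. This proves one inclusion in each formula. The opposite inclusions follow by approximation with compactly supported operators of finite rank and convolutions with test functions.
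\end{proof}

The localisation algebra needs a separate argument, since its elements must also have small propagation along $\R_+$.

\begin{proposition}\label{prop:W}
The algebras $\W$, $\W_L$ and $\W_{L,0}$ have trivial $K$-theory.
\end{proposition}
\begin{proof}
For $\W$ this follows from Lemma \ref{lem:WH}. It remains to treat either one of the other two algebras.

Triangulate $N$ and define $\W_L(Z)$ in the same way for each subcomplex $Z$. The proofs that the $K$-theory of localisation algebras is independent of the module and has Mayer-Vietoris sequences \cite{Yu,Ze} use only cut-off functions on $Z$ and covering isometries between $Z$-modules. Tensored with the identity of $L^2(\R_+)$, these are multipliers of $\K\otimes\mathcal T_0$. Both statements therefore hold for $\W_L(Z)$. By induction on the number of simplices we may assume that $Z$ is a simplex. The functions vanishing as $t\to\infty$ form a contractible ideal, and the quotient by it does not depend on the cover. So we may also assume $\Lambda=1$. We use the module $L^2(Z\times\R_+)\otimes\ell^2$ and show that $K_*(\W_{L,0})=0$.

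The homothety of $Z\times\R_+$ with ratio $e^{-v}$, centred at a vertex of $Z\times\{0\}$, induces an isometry of the module. Conjugation by these isometries is a pointwise norm continuous semigroup $(\theta_v)_{v\ge0}$ of endomorphisms of $\W=\K\otimes\mathcal T_0$. It multiplies propagation by $e^{-v}$.

Let $\mathcal D\subset\W_{L,0}$ be generated by countably many functions whose propagation is bounded and tends to zero. Such functions are dense, so it suffices to show that the inclusion $\iota$ of $\mathcal D$ is zero in $K$-theory. Extend each $T\in\mathcal D$ by zero to $(-\infty,1]$. Choose a continuous function $l\colon[1,\infty)\to[1,\infty)$ which grows so fast that, for every generator $T$,
$$\sup_{v\le r/l(r)}\|\theta_v(T(r))-T(r)\|\to0\qquad(r\to\infty).$$
For $r\ge1$ and $u\in\R$ put
$$F_r(T)(u)=\begin{cases}
T(u),&u\ge r,\\
\theta_{r(r-u)/l(r)}(T(r)),&r-l(r)\le u\le r,\\
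\theta_r(T(u+l(r))),&u\le r-l(r).
\end{cases}$$
For a generator $T$ the functions $F_r(T)$ are uniformly equicontinuous in $u$, and they depend continuously on $r$ in the supremum norm. They vanish for $u\le1-l(r)$. Each value is of the form $\theta_v(T(\tau))$ with $\tau\ge r$ or $v=r$. Hence the propagation tends to zero as $r\to\infty$, uniformly in $u$.

Choose a continuous function $r(t)$ with $1\le r(t)\le t$ which tends to infinity so slowly that $t\mapsto F_{r(t)}(T)$ is uniformly continuous for every generator. Then
$$\Phi_s(T)(t)=F_{r(t)}(T)(t-s),\qquad s\ge0,$$
defines homomorphisms $\mathcal D\to\W_{L,0}$, and $\Phi_0=\iota$. For $t$ in a bounded set, $\Phi_s(T)(t)$ vanishes when $s$ is large. Thus $\Sigma_s=\bigoplus_{k\ge0}\Phi_{k+s}$ is a homotopy of homomorphisms into the algebra $\W_{L,0}$ of the infinite sum of copies of the module. From $\Sigma_0=\iota\oplus\Sigma_1$ we get $\iota_*=0$.
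\end{proof}

\begin{theorem}\label{thm:iso}
For every compact $M$, the diagram \eqref{eq:main} is an isomorphism of long exact sequences.
\end{theorem}
\begin{proof}
The first map in \eqref{eq:kappa} lies in a long exact sequence whose third term is $K_*(\W_\bullet)$. This term vanishes by Proposition \ref{prop:W}.
\end{proof}

\section{Index of Dirac Operators on Manifolds with Corners}\label{sec:index}
Actions on spin manifolds will always come with a lift to the spin structure. A metric on a manifold with corners is collared if it is a product near all faces and corners.

\begin{definition}
A \emph{$\Delta$-cycle} consists of
\begin{itemize}
\item a compact spin $\Delta$-manifold $W$ whose boundary is the union of two invariant faces $\partial_0W$ and $\partial_+W$, which meet in their common boundary,
\item a $\Delta$-map $(W,\partial_0W)\to\B_\Delta$ and
\item an invariant psc metric on $\partial_+W$.
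\end{itemize}
For trivial $\Delta$ we speak of a \emph{cycle}. These are the cycles of the relative Stolz group of \cite{CSZ}.
\end{definition}

Extend the metric invariantly over $W$. Attach half-cylinders to both faces and a quadrant to the corner. The resulting complete manifold $\widehat W$ has a cylindrical end whose base $\widehat V$ is $\partial_0W$ with a half-cylinder attached. Define $\A(W)$ by formula \eqref{eq:A}, using the Hilbert modules of the covers of $\widehat W$ and $\widehat V$. The algebras $\K(\mathcal F)\otimes\mathcal T_0$ and $\A(W)$ have the same quotient by the compact operators. So, as in \eqref{eq:kappa}, we obtain a map
$$\kappa\colon K_*(\A(W))\to K_*(C^*(\Gamma,\Lambda)\otimes\R\Delta),$$
which is natural for isometries of the modules commuting with translation.

Let $D$ be the pair of Dirac operators on the covers of $\widehat W$ and $\widehat V\times\R$. The scalar curvature is uniformly positive along the end in the direction of $\partial_+W$. Let $\eta_R$ be the characteristic function of the complement of the part of this end beyond distance $R$. For small $\epsilon$ and $f\in\mathcal S(-\epsilon,\epsilon)$, Roe's partial vanishing theorem \cite[Lemma 2.3]{Roe} gives $\eta_Rf(D)\eta_R\to f(D)$ in norm; see \cite{HPS} for Hilbert modules. Finite propagation speed and the Rellich lemma give $\eta_Rf(D)\eta_R\in\A(W)$. Hence $f(D)\in\A(W)$.

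\begin{definition}
The \emph{index} $\Ind(W)\in K_{\dim W}(C^*(\Gamma,\Lambda)\otimes\R\Delta)$ is the image under $\kappa$ of the class of $f\mapsto f(D)$. If $M\times[0,1]$ carries psc metrics $g_0$ and $g_1$ at its two ends, its index is the \emph{index difference} $\ind(g_0,g_1)$.
\end{definition}
Theorem \ref{thm:iso} identifies this with the index difference of \cite{Se}. A path of metrics which are psc on $\partial_+W$ gives a norm continuous path $f(D)$, so it does not change the index. In particular we may lengthen collars, and we will do so without comment.

\begin{proposition}\label{prop:index}
The index of $\Delta$-cycles has the following properties.
\begin{enumerate}
\item[(i)] If the metric extends to an invariant psc metric on $W$, then $\Ind(W)=0$.
\item[(ii)] If $W$ is obtained by gluing $W_1$ and $W_2$ along a union $Z$ of components of their psc faces, then $\Ind(W)=\Ind(W_1)+\Ind(W_2)$.
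\item[(iii)] If $\partial_+W=\emptyset$, then $\Ind(W)=\mu^\Delta[W,\partial W]$.
\item[(iv)] If $\Delta$ acts freely, then $\varepsilon_*\Ind(W)=\Ind(W/\Delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i) we have $f(D)=0$ for small $\epsilon$.

For (ii) we use Bunke's argument \cite{Bu}. The complete manifolds belonging to $W_1\sqcup W_2$ and to $W\sqcup Z\times[0,1]$ differ by cutting and pasting along two isometric necks. Mix the sections over the two necks by a rotation matrix whose angle goes from $0$ to $\pi/2$ along the neck. This gives a unitary between the Hilbert modules. It commutes with translation in the direction of $\partial_0W$ and is also defined on the $\Lambda$-covers. It carries one pair of Dirac operators to $D'+R$, where $D'$ is the other pair and $R$ is a bounded bundle map supported in the necks. The operators $D'+sR$, $0\le s\le1$, agree with $D'$ far out in the psc ends, so their functional calculi form a homotopy. Finally, $Z\times[0,1]$ has index zero by (i).

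Statement (iii) is proved in \cite[Section 5.2]{Se} for trivial $\Delta$. The proof uses only the naturality of mapping cones and the fact that the first component of $t\mapsto f(D/t)$ represents the fundamental class of $\widehat W$. It is therefore valid for every $\Delta$. For (iv), observe that induction along $\varepsilon$ replaces the Hilbert modules by their $\Delta$-invariant parts.
\end{proof}

The next two formulas are known for closed manifolds, see \cite{Ze}. We write $\partial\colon K_{n+1}(C^*(\Gamma,\Lambda))\to S_n^{\Gamma,\Lambda}(M,N)$ for the boundary map.

\begin{proposition}\label{prop:rho}
Let $g_0$ and $g_1$ be psc metrics on $M\times\Bt^k$.
\begin{enumerate}
\item[(i)] If $h$ is a metric on $\Bt$ such that $g_0\oplus h$ is psc, then $\rho(g_0\oplus h)=\rho(g_0)$.
\item[(ii)] We have $\rho(g_1)-\rho(g_0)=\pm\partial\ind(g_0,g_1)$, with a sign independent of the metrics.
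\end{enumerate}
\end{proposition}
\begin{proof}
(i) The pointwise tensor product maps $\A_{L,0}\mathbin{\widehat\otimes}C^*_L(\mathrm{pt})$ to $\A_{L,0}$. The functional calculus of the Dirac operator of a product is obtained from those of the factors by the comultiplication of $\mathcal S(-\epsilon,\epsilon)$, see \cite{Ze}. So $\rho(g_0\oplus h)$ is the product of $\rho(g_0)$ with the class of $\Bt$ in $K_8(C^*_L(\mathrm{pt}))=KO_8(\mathrm{pt})$. This class is the Bott element.

(ii) Choose a smooth path of metrics $g_s$ which is constant for $s\le0$ and for $s\ge1$. Identify the spinor bundles by parallel transport in $s$ and correct by the square root of the volume density. The Dirac operator of $g_s+ds^2$ then becomes $c\,\partial_s+D_s$, where $c$ is a Clifford generator \cite{BGM}. The operators $D_s$ are translation invariant on the end. The elliptic estimate gives
\begin{equation}\label{eq:ell}
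\|(D_s-D_{s'})(D_s+it)^{-1}\|\le C|s-s'|\qquad\text{for all }t\ge1.
\end{equation}
By the resolvent identity, $s\mapsto(t\mapsto f(D_s/t))$ is a continuous path in $\A_L$. For $f\in\mathcal S(-\epsilon,\epsilon)$ its endpoints lie in $\A_{L,0}$. Evaluation at $t=1$ therefore gives a class $y\in K_n(C_0(0,1)\otimes\A)=K_{n+1}(\A)$. By the definition of the boundary map, $\partial y=\pm(\rho(g_1)-\rho(g_0))$.

The functional calculus of $D_s$ acts nondegenerately on the ideal $\K(\mathcal E)$ of $\A$ and on the quotient, hence on $\A$. So $D_s$ is a regular self-adjoint operator with compact resolvent on the Hilbert $\A$-module $\A$. If the Fourier transform of $f$ is a test function, then $(D_s-D_{s'})f(D_s)\in\A$ by finite propagation speed. Together with \eqref{eq:ell} and its analogues for the $s$-derivatives, this shows that the $D_s$ have a common domain and form a smooth family of operators from this domain to $\A$.

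For such a family, constant and invertible outside a compact interval, the spectral flow theorem \cite{KL,vdD} says that the index of $c\,\partial_s+D_s$ is the Kasparov product of the class of the family with the Dirac class of $\R$. Its proof verifies Kucerovsky's criterion, using that the anticommutator $c\dot D_s$ of the two summands is bounded relative to $D_s$, and is the same for real graded algebras. The Kasparov product is $\pm y$. The algebra attached to the cycle $M\times\Bt^k\times[0,1]$ is $\A\otimes\K(L^2(\R))$, so $\kappa$ maps the index to $\ind(g_0,g_1)$.
\end{proof}

\section{Reduction to Finite Group Actions}\label{sec:finite}
Let $\mathscr F$ be a family of subgroups of a group $H$ and let $Y$ be a proper $H$-CW complex or pair. We write $KO^H_*(Y;\mathscr F)$ for the relative group of the projection $Y\times E\mathscr F\to Y$. The following lemma is a form of the localisation theorem in equivariant $K$-theory, compare \cite{tD,MNN}.

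\begin{lemma}\label{lem:loc}
Let $H$ be finite and $a\in RO(H)$. Suppose that, whenever $\langle h\rangle\notin\mathscr F$, the character value $a(h)$ is an integer dividing a power of $\ord(h)$. Then $a$ acts invertibly on $KO^H_*(Y;\mathscr F)$.
\end{lemma}
\begin{proof}
We show that $a$ is a self-equivalence of the $H$-spectrum $KO_H\wedge\widetilde E\mathscr F$. The cofibre of the Hopf map on $KO_H$ is $KU_H$ (see \cite{MNN}), and the Hopf map is nilpotent. We may therefore replace $KO_H$ by $KU_H$.

Equivalences are detected on the geometric fixed points of all subgroups $L$. These are trivial for $L\in\mathscr F$. For any other $L$, the Euler class $\lambda\in R(L)$ of the reduced regular representation acts invertibly on them. Its character is $|L|$ on generators of $L$ and $0$ elsewhere. If $L$ is not cyclic, then $\lambda=0$ and the geometric fixed points are trivial. If $L=\langle h\rangle$, then $\lambda^2=|L|\lambda$. Also $a\lambda=a(h)\lambda$, since the rational number $a(h)$ is the same for all generators. So $|L|$ acts invertibly, and hence so does $a$.
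\end{proof}

Taking $a=0$, we recover the known fact that $KO^H_*(Y;\mathscr F)=0$ for the family of cyclic subgroups \cite{BL}.

\begin{definition}
For each prime power $q=p^i>1$ we define a finite group $\Delta(q)$ and elements $e(q),a(q)\in RO(\Delta(q))$.
\begin{itemize}
\item If $p=2$, let $\Delta(q)=\Z/q$ and let $\tau$ be its sign representation. Put $e(q)=1-\tau$ and $a(q)=1+\tau$.
\item If $p$ is odd, let $\Delta(q)$ be the dihedral group of order $2q$. It maps onto the symmetry group of a regular $p$-gon in a plane $\tau$. Put $e(q)=1-\tau+\det\tau$, and let $a(q)$ be the permutation representation on the vertices.
\end{itemize}
Put $\Delta_j=\prod_{q\le j}\Delta(q)$ and $e_j=\prod_{q\le j}e(q)\in RO(\Delta_j)$.
\end{definition}
The character of $a(q)$ vanishes on the elements of order $q$. On all other elements it is $1$ or $p$, and there the character of $e(q)$ vanishes. Also, the trivial representation occurs exactly once in $e(q)$. Therefore
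\begin{equation}\label{eq:ea}
e(q)a(q)=0,\qquad \dim e_j^{\Delta_j}=1.
\end{equation}
In the direct limits below, the map from stage $j$ to stage $j'$ is inflation from $\Delta_j$ to $\Delta_{j'}$, followed by multiplication with $\prod_{j<q\le j'}e(q)$ and by the canonical map of classifying spaces. Note that $\Delta_1$ is trivial.

\begin{proposition}\label{prop:limit}
For every countable group $G$ the map
$$\varinjlim_j KO_*^{\Delta_j}(B_{\Delta_j}G)\to\varinjlim_j KO_*^{\Delta_j\times G}(\uE G)$$
is an isomorphism.
\end{proposition}
\begin{proof}
At each stage let $\mathscr G$ be the family of subgroups meeting $G$ trivially. We must show that every $w\in KO_*^{\Delta_j\times G}(\uE G;\mathscr G)$ vanishes at a later stage. It comes from a $G$-finite subcomplex $Y\subset\uE G$. Let $m$ be a common multiple of the orders of the stabilisers in $G$ of the points of $Y$. For each prime $p\mid m$ choose a power $q_p>\max(j,m)$ of $p$. Let $\Delta=\Delta_{j'}$ with $j'\ge j$ and $j'\ge q_p$ for all these primes. It suffices to show that $\prod_{p\mid m}e(q_p)$ annihilates $KO_*^{\Delta\times G}(Y;\mathscr G)$.

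Let $\mathscr G_p$ be the family of finite subgroups $L\subset\Delta\times G$ with $p\nmid|L\cap G|$. Then
$$Y\times E\mathscr G\simeq Y\times\prod_{p\mid m}E\mathscr G_p.$$
The projection to $Y$ is a composition of projections, each of which forgets one factor. By the exact sequences of triples, it suffices to show that $e(q_p)$ annihilates $KO_*^{\Delta\times G}(Y\times Y';\mathscr G_p)$ for every $(\Delta\times G)$-CW complex $Y'$. By \eqref{eq:ea} this follows if $a(q_p)$ acts invertibly on that group.

By the five lemma and induction over the cells of $Y$, we may assume $Y=G/F$ with $|F|$ dividing $m$. The group is then $KO_*^{\Delta\times F}(Y';\mathscr G_p)$. Let $h=(\delta,f)\in\Delta\times F$ satisfy $\langle h\rangle\notin\mathscr G_p$. Then $p$ divides the order of $f^{\ord(\delta)}$, and so it divides $\ord(h)$. The $p$-part of $\ord(f)$ divides $q_p$, so $q_p\nmid\ord(\delta)$. Hence the component of $\delta$ in $\Delta(q_p)$ does not have order $q_p$, and the character of $a(q_p)$ at $h$ is $1$ or $p$. Lemma \ref{lem:loc} now applies.
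\end{proof}

\begin{corollary}\label{cor:finite}
\leavevmode
\begin{enumerate}
\item[(i)] Let $z\in K_*(C^*(\Gamma,\Lambda))$. Assume \emph{(BC)}, or assume that $z$ comes from $KO_*^\Gamma(\uE\Gamma)$. Then $z=\varepsilon_*\mu^\Delta(y)$ for some finite group $\Delta$ and some $y\in KO_*^\Delta(\B_\Delta)$.
\item[(ii)] Assume \emph{(BC)} and let $x\in KO_*(\B)$ satisfy $\mu(x)=0$. Then $e_j\times x$ maps to zero in $KO_*^{\Delta_j}(\B_{\Delta_j})$ for some $j$.
\end{enumerate}
\end{corollary}
\begin{proof}
The algebra $\R\Delta_j$ is a sum of matrix algebras over $\R$ and $\mathbb C$. So the assembly map of $\Delta_j\times G$ is a sum of real and complex assembly maps of $G$. Under (BC), Proposition \ref{prop:limit} and the five lemma show that $\varinjlim\mu^{\Delta_j}$ is an isomorphism on the relative groups. Injectivity gives (ii). Surjectivity gives $j$ and $y$ with $\mu^{\Delta_j}(y)=e_j\times z$, and (i) follows from \eqref{eq:ea}. If $z$ comes from $KO_*^\Gamma(\uE\Gamma)$, such a $y$ is provided directly by Proposition \ref{prop:limit}.
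\end{proof}

\section{Representing Equivariant $KO$-Homology by Spin Manifolds}\label{sec:cycles}
We use the theorem of Hopkins and Hovey \cite{HH} in the following form. Let $I$ be the kernel of $\Omega_*^{\mathrm{spin}}\to KO_*(\mathrm{pt})$. Then for every CW pair
\begin{equation}\label{eq:HH}
KO_*(Z,Y)\cong\bigl(\Omega_*^{\mathrm{spin}}(Z,Y)/I\,\Omega_*^{\mathrm{spin}}(Z,Y)\bigr)[\Bt^{-1}].
\end{equation}
In particular, every class is represented by a spin manifold without a coefficient bundle. We prove an equivariant version of this consequence.

\begin{definition}
A $\Delta$-manifold has \emph{thin singular set} if, for each $\delta\ne1$, every component of the fixed set of $\delta$ has codimension at least $3$.
\end{definition}

\begin{theorem}\label{thm:cycles}
Let $\Delta$ be a finite group, $(Z,Y)$ a $\Delta$-CW pair and $y\in KO_d^\Delta(Z,Y)$. For all large $k$, the class $y$ is the image of the fundamental class under a $\Delta$-map $(W,\partial W)\to(Z,Y)$, where $W$ is a compact spin $\Delta$-manifold of dimension $d+8k$ with thin singular set.
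\end{theorem}

The difficulty is the failure of equivariant transversality. The next lemma lets us use transversality only for maps to spaces with trivial action. We identify $KO^4_\Delta$ with the $K$-theory of quaternionic $\Delta$-bundles.

\begin{lemma}\label{lem:HP}
Let $Q$ be a compact $\Delta$-manifold with cyclic stabilisers. Let $E\to Q$ be a quaternionic $\Delta$-bundle of rank $r=2l$, where $l$ is a positive multiple of $|\Delta|$, and let $\pi\colon\PP\to Q$ be its bundle of quaternionic lines. Then there are a $\Delta$-invariant map $c$ from $\PP$ to a finite dimensional Grassmannian and a class $\zeta$ in $KO^0$ of this Grassmannian such that
$$\pi_!(c^*\zeta)=[E]\in KO_\Delta^4(Q).$$
\end{lemma}
\begin{proof}
The fibre is $Sp(r)/(Sp(1)\times Sp(r-1))$, of dimension $4r-4\equiv4\pmod8$. Since $Sp(1)\times Sp(r-1)$ is simply connected, the vertical tangent bundle has an equivariant spin structure. This defines $\pi_!$. Let $R_i$ be the real bundle on $\PP$ associated to the irreducible representation of $SO(3)=Sp(1)/\{\pm1\}$ of dimension $2i+1$.

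We first show that $\pi_!([R_l]-[R_{l-1}])=\pm[E]$. It suffices to compute the $Sp(r)$-equivariant index on the fibre. This may be done after passing to complex representations, because $KO^4_{Sp(r)}(\mathrm{pt})\to R(Sp(r))$ is injective. We use Bott's formula \cite{Bo}. Add to the highest weight of the coefficient representation the half sum of the positive roots of the subgroup. If the result is singular, the index vanishes. If it is dominant and regular, the index is, up to sign, the irreducible representation whose highest weight is obtained by subtracting the half sum for $Sp(r)$.

The two half sums are $(1,r-1,\dots,1)$ and $(r,r-1,\dots,1)$, and $R_i$ has highest weight $(2i,0,\dots,0)$. For $i=l-1$ we obtain the singular weight $(r-1,r-1,\dots,1)$. For $i=l$ we obtain $(r+1,r-1,\dots,1)$, which gives the standard representation $\mathbb H^r$. This proves the formula.

It remains to write $[R_l]-[R_{l-1}]$ in the form $c^*\zeta$. The stabiliser $\Delta_x$ of $x\in\PP$ acts on the fibres of the $R_i$ through a cyclic subgroup of $SO(3)$ of order dividing $l$. Let $\PP'$ be the set where this subgroup is nontrivial. It is a finite union of components of fixed sets of elements of $\Delta$, so it is closed. On each of these components the axis of the corresponding rotation varies continuously. The axes agree on intersections because stabilisers are cyclic. So over $\PP'$ the structure group reduces equivariantly to $O(2)$, and stabilisers act through $SO(2)$. Over $\PP'$ we thus have
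$$R_i={\det}^{\,i}\oplus\tau_1\oplus\dots\oplus\tau_i,$$
where $\tau_m$ is the two-dimensional representation of $O(2)$ of weight $m$. Stabilisers act trivially on $\det$ and on $\tau_l$.

Let $u\colon R_{l-1}\to R_l$ over $\PP'$ be the identity on $\tau_1\oplus\dots\oplus\tau_{l-1}$ and zero on the remaining line. Extend $u$ equivariantly to $\PP$. At every point $x$, the fibre of $R_l$ is spanned by the image of $u$ and the $\Delta_x$-invariant vectors. Outside $\PP'$ this holds because $\Delta_x$ acts trivially on the whole fibre. Invariant vectors extend to invariant sections. By compactness we obtain an equivariant surjection $R_{l-1}\oplus\R^b\to R_l$, where $\Delta$ acts trivially on $\R^b$. Its kernel $K$ satisfies
$$[R_l]-[R_{l-1}]=b-[K].$$
Restricting this equation to a point shows that every stabiliser acts trivially on the fibre of $K$. Hence $K$ is spanned by finitely many invariant sections, and so it has an invariant classifying map $c$.
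\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
The classes for which the assertion holds form a subgroup. It suffices to find one value of $k$, since we can multiply by $\Bt$. By Lemma \ref{lem:loc} we may assume that $Z$ has cyclic stabilisers, and then that $(Z,Y)$ is a finite pair.

Embed $Z$ equivariantly in a half-space $R\times\R_+$ so that $Y$ is its intersection with $R\times\{0\}$. Here $R$ is a spin representation with $\dim R+1\equiv d+4\pmod8$. Choose a compact invariant manifold neighbourhood $U$, with faces $\partial_0U=U\cap(R\times\{0\})$ and $\partial_1U$, such that $(U,\partial_0U)$ retracts to $(Z,Y)$. By Poincar\'e duality, $y$ is the image of $[U]\cap\xi$ for some $\xi\in KO^4_\Delta(U,\partial_1U)$. Let $Q$ be the double of $U$ along $\partial_1U$, and extend $\xi$ by zero. Then $(Q,\partial Q)$ maps to $(Z,Y)$, so $Q$ has cyclic stabilisers, and $[Q]\cap\xi$ maps to $y$.

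The class $\xi$ has rank zero on every component. It is therefore a difference of two quaternionic bundles of the same constant rank. Adding a trivial bundle to both, we may assume that the rank is divisible by $2|\Delta|$ and that both contain $Q\times\mathbb H[\Delta]$. It suffices to represent $[Q]\cap[E]$ for one such bundle $E$. By Lemma \ref{lem:HP} this class is, up to sign, the image of $[\PP]\cap c^*\zeta$.

The manifold $\PP$ has thin singular set. Indeed, a quaternionic line fixed by $\delta\ne1$ lies in one isotypic component of a fibre of $E$ for the group $\langle\delta\rangle$. This component is a proper quaternionic subspace, since the fibre contains $\mathbb H[\Delta]$. So the fixed set has codimension at least $4$.

Embed the Grassmannian in $\R^m$ with closed tubular neighbourhood $C$, and extend $\zeta$ to $C$. By \eqref{eq:HH}, the class $[C]\cap\zeta$ is represented by a map $h\colon(T,\partial T)\to(C,\partial C)$ from a compact spin manifold of dimension $m+8i$. Let $\Delta$ act trivially on $T$ and take $c$ and $h$ to be smooth. By Sard's theorem there is a small $v\in\R^m$ which is a regular value of $(x,t)\mapsto h(t)-c(x)$ on both $\PP\times T$ and $\partial\PP\times T$. Put
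$$W=\{(x,t)\in\PP\times T\mid h(t)-c(x)=v\}.$$
This is a compact invariant submanifold which misses $\PP\times\partial T$. Its normal bundle is trivial with trivial action. So $W$ is a spin $\Delta$-manifold, and its fixed sets have the same codimensions as the corresponding ones in $\PP$. By base change for Gysin maps, the projection to $\PP$ sends $[W]$ to $\pm[\PP]\cap c^*\zeta$. Finally, $\dim W=\dim Q+4r-4+8i\equiv d\pmod8$.
\end{proof}

\section{Application to Metrics of Positive Scalar Curvature}\label{sec:psc}
\subsection{Extending Metrics over Bordisms}
A \emph{good handle} is one of the form $\Delta\times_H(D^i\times D(R))$, attached along $\Delta\times_H(S^{i-1}\times D(R))$, where $H\subset\Delta$ acts trivially on $D^i$ and $R$ is an orthogonal representation of $H$ of dimension at least $3$. We use Gajer's form of the surgery theorem \cite{Ga}, \cite[Theorem 3.1]{Wal}. It says that a psc metric extends over the trace of a good handle to a psc metric which is a product near both ends and away from the handle. The construction uses the normal exponential map of the attaching sphere, functions of the distance to it, linear interpolation and rotationally symmetric model metrics. It therefore preserves invariance under $\Delta$; see \cite[Theorem 2]{Ha} and, for the application to traces, \cite{PSZ}.

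\begin{lemma}\label{lem:extend}
Let $W$ be a compact $\Delta$-manifold with faces $M_0$, $V$ and $M_1$, where $V$ is a bordism from $N_0=\partial M_0$ to $N_1=\partial M_1$. Suppose that $V$ is obtained from a collar of $N_0$ by attaching good handles, and that $W$ is obtained from a collar of $M_0\cup V$ by attaching good handles away from $N_1$. Then every invariant psc metric on $M_0$ extends, after lengthening its collar, to an invariant psc metric on $W$.
\end{lemma}
\begin{proof}
Apply the surgery theorem first to $V$ and then to the resulting metric on $M_0\cup V$. This gives a psc metric on $W$, except that the boundary is smooth along $N_0$ and has an additional corner along a parallel copy of $N_1$. Near these places the metric is the product of a psc metric on $N_i$ with a flat half-disc or quarter-disc. By inserting cylinders we can make the radius $l$ of these discs arbitrarily large without changing the metrics on $N_i$.

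Fix a modification of the unit half-disc which introduces a right-angled corner on the diameter, is collared, and is unchanged near the circular arc. Likewise, fix a modification of the unit quarter-disc which removes the corner at the centre. Rescale these models by $l$ and insert them. Their curvature is $O(l^{-2})$, so the scalar curvature stays positive for large $l$.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $W$ be a compact $\Delta$-manifold with boundary and with thin singular set. Then the set of points with nontrivial stabiliser has arbitrarily small compact invariant neighbourhoods $U$ which carry an invariant psc metric. Here $U$ is a manifold with two faces, $U\cap\partial W$ and the frontier $\partial_+U$.
\end{lemma}
\begin{proof}
We begin with $\partial W$ and proceed by induction over orbit types. Let $H\ne1$ be a maximal stabiliser in the closed complement of the part constructed so far. The points of this orbit type form a compact submanifold, whose boundary lies on the boundary of that part. Choose a handle decomposition of its quotient by $\Delta$ relative to the boundary. Lift the handles and thicken them by small normal discs. The normal discs have dimension at least $3$, so we obtain good handles. After attaching them, the orbit type no longer occurs in the complement.

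This yields a neighbourhood $V$ of the singular set of $\partial W$. Start again with a collar of $V$ in $W$ and repeat the procedure to obtain $U$. Now apply Lemma \ref{lem:extend} with $M_0=\emptyset$.
\end{proof}

From now on $M$ is a compact connected spin manifold with boundary $N$, and $\varphi$ is the homomorphism $\pi_1(N)\to\pi_1(M)$. The next lemma is a form of the relative bordism theorem of \cite{CWY} which also gives a metric on the bordism.

\begin{lemma}\label{lem:bordism}
Let $\dim M\ge6$, and let $W$ be a spin bordism of pairs over $\B$ from a psc manifold $M_0$ to $M$, with side $V$. After surgeries over $\B$ in the interiors of $V$ and $W$, the metric extends to a psc metric on the bordism.
\end{lemma}
\begin{proof}
By surgeries on $0$-spheres and circles we make $V\to B\Lambda$ bijective on components and fundamental groups. Then $\pi_2(V,N)$ is a finitely generated $\Z\Lambda$-module, and its generators come from $\pi_2(V)$. Since $V$ is spin of dimension at least $6$, they can be killed by surgeries on $2$-spheres. Each surgery on $V$ is carried out by attaching a handle to $W$. In the same way we then make $(W,M)$ $2$-connected.

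A $2$-connected bordism of dimension at least $6$ has a handle decomposition without handles of index at most $2$ \cite{Wa}. Apply this to $(V,N)$ and to $(W,M)$. Seen from the opposite ends, all handles are good, so Lemma \ref{lem:extend} applies.
\end{proof}

\subsection{The Range of the Index Difference}
\begin{proposition}\label{prop:cycle}
Let $z\in K_d(C^*(\Gamma,\Lambda))$, where $\varphi\colon\Lambda\to\Gamma$ is any homomorphism of countable groups. Assume \emph{(BC)}, or assume that $z$ comes from $KO_d^\Gamma(\uE\Gamma)$. Then, for all large $k$, the class $z$ is the index of a cycle of dimension $d+8k$.
\end{proposition}
\begin{proof}
Write $z=\varepsilon_*\mu^\Delta(y)$ as in Corollary \ref{cor:finite}, and represent $y$ by a manifold $W$ as in Theorem \ref{thm:cycles}. Let $U$ be as in Lemma \ref{lem:sing}. The closure $W^\circ$ of $W\setminus U$ is a free $\Delta$-cycle with psc face $\partial_+U$. Proposition \ref{prop:index} gives
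$$z=\varepsilon_*\Ind(W)=\varepsilon_*\Ind(U)+\varepsilon_*\Ind(W^\circ)=\Ind(W^\circ/\Delta).\qedhere$$
\end{proof}

If $B\Lambda$ is empty, our cycles are those of Stolz's group $R_*^{\mathrm{spin}}(B\Gamma)$. We obtain the following.

\begin{corollary}\label{cor:stolz}
For every countable group $\Gamma$, the image of the index map
$$R_d^{\mathrm{spin}}(B\Gamma)[\Bt^{-1}]\to K_d(C^*(\Gamma))$$
contains the image of the Baum-Connes assembly map. In particular it is surjective whenever the assembly map is surjective.
\end{corollary}

\begin{theorem}\label{thm:diff}
Let $z\in K_{d+1}(C^*(\Gamma,\Lambda))$. Assume \emph{(BC)}, or assume that $z$ comes from $KO_{d+1}^\Gamma(\uE\Gamma)$. There is a number $n_0$, depending only on $\varphi$ and $z$, with the following property. If $M$ has dimension $n\ge n_0$ with $n\equiv d\pmod8$ and $g_0$ is a psc metric on $M$, then $\ind(g_0,g_1)=z$ for some psc metric $g_1$ on $M$.
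\end{theorem}
\begin{proof}
For large $n$, Proposition \ref{prop:cycle} gives a cycle $W$ of dimension $n+1$ with index $-z$. Regard $W'=M\times[0,1]\sqcup W$ as a bordism from the psc manifold $M\times\{0\}\sqcup\partial_+W$ to $M\times\{1\}$. Lemma \ref{lem:bordism} turns it into a bordism $W''$ with a psc metric. Let $g_1$ be the restriction of this metric to $M\times\{1\}$. Then $W'$ and $W''$ are cycles with the same psc face.

Glue $-W'$ to each of them along this face. The two resulting manifolds with boundary differ by surgeries over $\B$, so they have the same class in $KO_{n+1}(\B)$. Parts (ii) and (iii) of Proposition \ref{prop:index} give $\Ind(W')=\Ind(W'')$, and the latter vanishes by part (i). Hence $\ind(g_0,g_1)-z=0$.
\end{proof}

\begin{remark}
If (BC) holds and $K_*(C^*(\Gamma,\Lambda))$ is finitely generated, one can take disjoint unions of cycles for the generators, so $n_0$ can be chosen independently of $z$. For example, let $\Gamma$ be trivial, $\Lambda$ finite and nontrivial, and $n$ large and divisible by $8$. The index difference then takes every value in $\ker(RO(\Lambda)\to\Z)$. So if $M$ has a psc metric, it has infinitely many concordance classes of them. The quotient group used in \cite{CSZ} is trivial in this case.
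\end{remark}

\subsection{Existence of Metrics}
\begin{theorem}\label{thm:exist}
Assume \emph{(BC)}. If the relative index $\mu[M,N]$ vanishes, then $M\times\Bt^k$ has a psc metric for some $k$.
\end{theorem}
\begin{proof}
Let $x\in KO_n(\B)$ be the image of $[M,N]$. Let $KO_n^+(\B)$ be the subgroup of classes represented by psc manifolds with boundary of some dimension $n+8k$. Suppose first that $x\in KO_n^+(\B)$. By Stolz's theorem \cite{St1}, every element of the ideal $I$ in \eqref{eq:HH} is represented by a closed psc manifold. So \eqref{eq:HH} shows that some $M\times\Bt^k$, with $k\ge1$, is bordant over $\B$ to a psc manifold. Lemma \ref{lem:bordism} then gives the metric. It remains to prove that $x\in KO_n^+(\B)$.

\emph{Step 1: reduction to a $p$-group.}
By Corollary \ref{cor:finite} there are $\Delta=\Delta_j$ and $e=e_j$ such that $e\times x$ vanishes in $KO_n^\Delta(\B_\Delta)$. Fix a prime $p$. If $p=2$, let $H=\Delta$. If $p$ is odd, let $H\subset\Delta$ be the product of the cyclic subgroups $\Z/q\subset\Delta(q)$. In both cases $H=O\rtimes P$, where $P$ is a $p$-group and $p\nmid|O|$. The number $b=\dim e^H$ is $1$ for $p=2$ and a power of $2$ for odd $p$. So it is prime to $p$.

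Restrict to $H$ and take $O$-invariant parts of Kasparov cycles. This is a natural map $KO_*^H(Z)\to KO_*^P(Z/O)$. It shows that $e^O\times x$ vanishes in $KO_n^P(\B_\Delta/O)$. We claim that
\begin{equation}\label{eq:coprime}
KO_*^P(\B_\Delta)_{(p)}\to KO_*^P(\B_\Delta/O)_{(p)}
\end{equation}
is an isomorphism. Let $Z=B_\Delta G$ and let $L\subset P$ be a subgroup. By Glauberman's lemma on coprime actions, every $L$-stable $O$-orbit contains an $L$-fixed point, which is unique up to the centraliser $C_O(L)$. Thus $(Z/O)^L=Z^L/C_O(L)$. An element of $C_O(L)$ acts on $E_\Delta G$ by an $(L\times G)$-map, and this map is equivariantly homotopic to the identity by the universal property. So $C_O(L)$ acts trivially on the homology of $Z^L$. By the transfer, $Z^L\to(Z/O)^L$ is a $\Z_{(p)}$-homology equivalence. As this holds for all $L$, the equivariant Atiyah-Hirzebruch spectral sequence and the five lemma give \eqref{eq:coprime}.

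Hence $e^O\times x$ vanishes in $KO_n^P(\B_\Delta)_{(p)}$. If $p\nmid|\Delta|$, then $P$ is trivial, and $\B\to\B_\Delta$ is a nonequivariant homotopy equivalence. Thus $x$ is a torsion element. It now suffices to show that each primary component $x_p$ lies in $KO_n^+(\B)$. Since $x_p$ is a multiple of $x$ of $p$-power order, $e^O\times x_p$ vanishes in $KO_n^P(\B_\Delta)$ itself.

\emph{Step 2: a null-bordism with thin singular set.}
Apply Lemma \ref{lem:loc} to $P$, the trivial family and $a=p$. It shows that the relative group of $\B\times EP\to\B$ has no $p$-torsion. So $e^O\times x_p$ lifts to a class $\widetilde x\in KO_n^P(\B\times EP)$. Taking $P$-invariants shows that
$$KO_n^P(\B\times EP)\cong KO_n(\B\times BP)\to KO_n(\B)$$
sends $\widetilde x$ to $bx_p$. By Step 1, the image of $\widetilde x$ in $KO_n^P(\B_\Delta\times EP)$ is the boundary of a class in
$$KO_{n+1}^P\bigl(B_\Delta\Gamma\times cEP,\ B_\Delta\Lambda\times cEP\cup B_\Delta\Gamma\times EP\bigr),$$
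where $cEP$ is the cone on $EP$. Represent this class by a $P$-manifold $W$ as in Theorem \ref{thm:cycles}. After a homotopy, a regular level set of an invariant function splits $\partial W$ into a part mapping to $B_\Delta\Lambda\times cEP$ and a part $M'$ mapping to $B_\Delta\Gamma\times EP$. The action on $M'$ is free, and $M'/P$ with its quotient covers represents $bx_p$.

Choose a neighbourhood $U$ of the singular set as in Lemma \ref{lem:sing}, disjoint from $M'$. The quotient of the closure of $W\setminus U$ is a bordism of pairs over $\B$ from $M'/P$ to the psc manifold $\partial_+U/P$. So $bx_p\in KO_n^+(\B)$. Since $b$ is prime to $p$, also $x_p\in KO_n^+(\B)$.
\end{proof}

\subsection{The Range of the Rho-Invariant}
\begin{theorem}\label{thm:rho}
Let $M$ be a compact connected spin manifold of dimension $n$ with possibly empty boundary $N$, and suppose that the fundamental groups satisfy \emph{(BC)}. For
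$$\sigma\in S_n^{\Gamma,\Lambda}(M,N)\cong K_n(C^*_{L,0}(\widetilde X)^{\Gamma,\R_+,\Lambda})$$
the following are equivalent.
\begin{enumerate}
\item[(i)] The class $\sigma$ is a lift of the relative fundamental class $[M,N]$.
\item[(ii)] We have $\sigma=\rho(g)$ for a collared psc metric $g$ on $M\times\Bt^k$, for some $k\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We noted in Section \ref{sec:roe} that (ii) implies (i). Assume (i). By exactness $\mu[M,N]=0$, so Theorem \ref{thm:exist} gives a psc metric $g_0$ on some $M\times\Bt^k$. Both $\sigma$ and $\rho(g_0)$ lift $[M,N]$. Hence $\sigma-\rho(g_0)=\partial z$ for some $z\in K_{n+1}(C^*(\Gamma,\Lambda))$. By Proposition \ref{prop:rho}(i) we may increase $k$ without changing $\rho(g_0)$. For large $k$, Theorem \ref{thm:diff} gives a psc metric $g$ on $M\times\Bt^k$ with $\ind(g_0,g)=\pm z$, where we take the sign of Proposition \ref{prop:rho}(ii). Then $\rho(g)=\rho(g_0)+\partial z=\sigma$.
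\end{proof}

\end{document}
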